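# Optimal initial data for parabolic problems with a repulsive gradient term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which initial data are admissible for Cauchy–Dirichlet problems modelled on
$$u_t-\operatorname{div}\big(A(t,x)|\nabla u|^{p-2}\nabla u\big)=\gamma|\nabla u|^q+f,\qquad p>1,\quad \max\{p/2,\,p-1\}<q<p,$$
where $A$ is measurable, bounded and coercive. A solution exists on every time interval if, on small sets, the initial measure is bounded by a small multiple of a Bessel capacity that depends only on $p-q$. For $q\ge N/(N+1)$ the same condition, with a larger constant, is necessary inside the domain for nonnegative solutions. For smaller $q$ it is necessary outside a thin set, which need not be empty. In the borderline case $q=p-N/(N+1)$, the optimal Zygmund class is $L(\log L)^{N+1}$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be open and bounded, and put $Q_T=(0,T)\times\Omega$. We study
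$$
\begin{cases}u_t-\operatorname{div}a(t,x,u,\nabla u)=H(t,x,\nabla u)&\text{in }Q_T,\\ u=0&\text{on }(0,T)\times\partial\Omega,\\ u(0)=u_0&\text{in }\Omega,\end{cases}\tag{1.1}
$$
where $a$ is a Leray–Lions field, $H$ grows like $\gamma|\nabla u|^q$, and $u_0$ is a finite measure.

We first recall what is known. For the Laplacian, Ben-Artzi, Souplet and Weissler [BSW] found the critical Lebesgue space $L^\sigma$ of initial data. Magliocca [M] treated general operators with $1<p<N$ and proved existence for all
$$u_0\in L^\sigma(\Omega),\qquad \sigma=\frac{N(q-p+1)}{p-q},$$
when $\sigma>1$, and for $L^1$ data when $\sigma<1$. For $\sigma=1$ that paper takes $u_0\in L^{1+\omega}$, $\omega>0$, and suggests that $L\log L$ suffices. It proves that $\sigma$ is optimal for the $p$-Laplacian with $p\ge2$, in a restricted class of solutions. Gradient terms that also depend on $u$ are treated in [DMS], and measure data for degenerate equations in [An].

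Finer sufficient conditions are known when $p=2$. Ishige, Kawakami and Okabe [IKO] use kernel estimates to reach Morrey data and, for $\sigma=1$, the class $L(\log L)^{N+1}$. The closest results to ours are Nguyen's [N1, N2]. They give existence when $|u_0|\le c\operatorname{Cap}_{(2-q)/q,\,q'}$, for coefficients with small mean oscillation and Reifenberg flat domains.

We prove a capacitary criterion for every $p>1$, with measurable coefficients and no condition on $\partial\Omega$. Smallness is required only at vanishing scales. We also prove the converse.

### 1.1. Comparison with the stationary problem

Capacities characterize solvability for $-\Delta u=|\nabla u|^q+\mu$ [HMV], as they do for the heat equation with a power source [BP]. Those proofs use a Green function. Here there is none, and for $p\ne2$ the time scale depends on the solution. We work instead with the layers $\{\lambda<|u|<2\lambda\}$, each at its own variable length scale. The continuity argument and the use of a zero order term come from [M]; see [GMP] for the stationary case.

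## 2. On the capacitary setting

Throughout, $p>1$ and $\max\{p/2,p-1\}<q<p$. We set
$$\theta=q-p+1\in(0,1),\qquad \kappa=\frac{1-\theta}{\theta}=\frac N\sigma,\qquad \ell=\frac q{p-q}=p-1+\frac p\kappa>1 .$$
The letters $P,Q$ denote dyadic cubes, $d_Q$ is the side of $Q$, and $kQ$ is its concentric dilate.

The following heuristic explains our condition. A bump of height $k$ on $Q$ has gradient $k/d_Q$ and lasts for a time $k^{2-p}d_Q^p$. During this time the source creates the mass
$$e(Q,k)=k^{1+\theta}d_Q^{N+1-\theta}=(kd_Q^\kappa)^\theta\,k|Q| .$$
The mass created at all scales should be controlled by the initial mass. For a finite measure $\mu\ge0$ we therefore define, with $0/0=0$,
$$\mathcal E_P(\mu)=\sum_{Q\subset P}e\Big(Q,\frac{\mu(Q)}{|Q|}\Big),\qquad [\mu]=\lim_{R\to0}\ \sup_{d_P\le R}\Big(\frac{\mathcal E_P(\mu)}{\mu(P)}\Big)^{1/\theta}.$$
Let $\operatorname{Cap}$ be the Bessel capacity of order $\frac{p-q}{q-p+2}$ and exponent $\frac{q-p+2}{q-p+1}$. The next statement follows from classical potential theory; see the Appendix.

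**Proposition 2.1.** *If $\sigma<1$, then $[\mu]=0$. If $\sigma\ge1$, then, up to constants depending on $N,p,q$,*
$$[\mu]\approx\limsup_{F\text{ compact},\ \operatorname{diam}F\to0}\frac{\mu(F)}{\operatorname{Cap}(F)} .$$

## 3. Assumptions and statements

### 3.1. Assumptions

The functions $a$ and $H$ are Carathéodory. With $\alpha,\Lambda,\gamma>0$, we consider the conditions
$$a(t,x,u,\xi)\cdot\xi\ge\alpha|\xi|^p,\tag{A1}$$
$$|a(t,x,u,\xi)|\le\Lambda|\xi|^{p-1},\tag{A2}$$
$$|a(t,x,u,\xi)|\le\Lambda(|\xi|^{p-1}+|u|^{p-1}+h),\qquad h\in L^{p'}(Q_T),\tag{A2'}$$
$$(a(t,x,u,\xi)-a(t,x,u,\zeta))\cdot(\xi-\zeta)>0\quad\text{for }\xi\ne\zeta,\tag{A3}$$
$$|H(t,x,\xi)|\le\gamma|\xi|^q+f_0+f_1.\tag{H}$$
Here $f_0,f_1\ge0$ and $f_0\in L^1(Q_T)$. We take $f_1=0$ if $\sigma\le1$, and otherwise
$$f_1\in L^r(0,T;L^m(\Omega)),\qquad 1\le m,r<\infty,\qquad \frac{N\theta}m+\frac{2q-p}r\le q.\tag{F}$$
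The last inequality is condition (F1) of [M].

**Definition 3.1.** Let $T_k$ be truncation at $\pm k$. A *solution* of (1.1) is a function $u\in L^\infty(0,T;L^1(\Omega))\cap C((0,T];L^1(\Omega))$ with the following properties.

- $T_k(u)\in L^p(0,T;W^{1,p}_0(\Omega))$ for all $k>0$.
- $|\nabla u|^q$, $a=a(t,x,u,\nabla u)$ and $H=H(t,x,\nabla u)$ are integrable on $Q_T$.
- $\iint(-u\varphi_t+a\cdot\nabla\varphi-H\varphi)=\int\varphi(0)\,du_0$ for all $\varphi\in C_c^1([0,T)\times\Omega)$.
- For $S\in C^2$ with $S'$ compactly supported,
$$S(u)_t-\operatorname{div}(S'(u)a)+S''(u)\,a\cdot\nabla u=S'(u)H\quad\text{in }\mathcal D'(Q_T).\tag{3.1}$$

### 3.2. Main results and comments

The constants $c_*,C_*>0$ depend only on $N,p,q,\alpha,\Lambda$. We write $g^\star$ for the symmetric decreasing rearrangement of $|g|$ in $x$.

**Theorem 1 (Existence).** *Assume (A1), (A3), (H), and one of the following:*

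*(i) (A2) holds, $u_0$ is a finite signed measure, and $\mu=|u_0|+\int_0^Tf_0\,dt$;*

*(ii) (A2') holds, $u_0\in L^1(\Omega)$, and $\mu=u_0^\star+\int_0^Tf_0^\star\,dt$.*

*If $\gamma[\mu]^\theta<c_*$, then (1.1) has a solution. It can be taken nonnegative if $u_0\ge0$ and $H\ge0$.*

**Theorem 2 (Necessity).** *Assume (A1), (A2) and $H\ge\gamma|\xi|^q$. Suppose (1.1) has a nonnegative solution for some $T>0$. Then there is a relatively closed set $\Sigma\subset\Omega$ such that*
$$\gamma\,[u_0|_F]^\theta\le C_*\quad\text{for every compact }F\subset\Omega\setminus\Sigma .$$
*If $q\ge\frac N{N+1}$, then $\Sigma=\emptyset$. Otherwise $\mathcal H^{N-q/(1-q)}(\Sigma)=0$.*

The inequality $q\ge N/(N+1)$ is automatic when $p\ge2N/(N+1)$. When it holds, assume (A1)–(A3), take $H=\gamma|\xi|^q$, and let $u_0\ge0$ have compact support. The two theorems then give an exact criterion:
$$\text{a nonnegative solution exists for every }\gamma>0\iff[u_0]=0.$$
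The threshold $N/(N+1)$ cannot be lowered.

**Theorem 3 (Exceptional points).** *Let $q<\frac N{N+1}$, $0\in\Omega$ and $u_0=|x|^{-q/(1-q)}$. Then $[u_0|_B]=\infty$ for every ball $B$ centred at $0$. Nevertheless, the problem for $u_t-\Delta_pu=|\nabla u|^q$ has a nonnegative solution.*

**Corollary 4 (Explicit classes).** *Existence below is under (A1), (A2'), (A3), (H). Nonexistence refers to nonnegative solutions, under the structure assumptions of Theorem 2.*

*(a) Let $\sigma>1$ and $f_0=0$. A solution exists if $\gamma^{1/\theta}\limsup_{k\to\infty}k|\{|u_0|>k\}|^{1/\sigma}$ is small enough. For each $1\le\eta<\sigma$, some nonnegative $u_0\in L^\eta$ admits no solution.*

*(b) Let $\sigma=1$. A solution exists if $u_0$ and $f_0$ belong to $L(\log L)^{N+1}$. For each $0\le\eta<N+1$, some nonnegative $u_0\in L(\log L)^\eta$ admits no solution.*

Thus the class $L\log L$ suggested in [M, Remark 5.5] is too large. Theorem 1(i) also allows singular measures: summing a geometric series shows that $[\mu]=0$ if $\mu(Q)\le Cd_Q^{\,b}$ for some $b>N-\kappa$.

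Theorem 1(ii) contains the existence statements of [M, Theorems 1–3], except for the endpoint $r=\infty$, $m=N\theta/q$. Other infinite exponents can be lowered, and the smaller values of $q$ allowed there reduce to ours by Young's inequality. We do not determine the best constants or the optimal forcing terms. For $q<N/(N+1)$ we do not characterize the admissible behaviour near $\Sigma$.

### 3.3. Plan of the paper

Section 4 proves Theorem 1. Section 5 proves Theorems 2 and 3 and Corollary 4. The Appendix contains the potential theory.

**Notation.** Unless stated otherwise, $c$ and $C$ depend only on $N,p,q,\alpha,\Lambda$. Data and solutions are extended by zero. Replacing $u$ by $bu(b^{p-2}t,x)$ with $b=\gamma^{1/\theta}$, we assume from now on that $\gamma=1$.

## 4. Solutions with capacitary data

We treat case (i) first. The number $\varepsilon\in(0,1)$ will be fixed in Section 4.2, and the constants $C$ do not depend on it. Set $\varepsilon_1=2^{-N-\kappa-1}\varepsilon$ and $c_*=\varepsilon_1^\theta$. For $j\ge0$ put
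$$\lambda_j=2^j\lambda_0,\qquad R_j=\lambda_j^{-1/\kappa},\qquad\tau_j=\lambda_j^{2-p}R_j^p=\lambda_j^{1-\ell},$$
where $\lambda_0\ge1$ is so large that
$$\mathcal E_P(\mu)\le\varepsilon_1^\theta\mu(P)\qquad\text{for }d_P\le R_0.\tag{4.1}$$
Let $f_2=(f_1-K)_+$. For large $K$, its norm $\|f_2\|$ in $L^r(0,T;L^m)$ is as small as we wish; in particular we assume $\|f_2\|\le\varepsilon_1$. Let $E_n$ denote averaging over the dyadic cubes of side $2^{-n}$, and define measures on $\mathbb R^{1+N}$ by
$$\omega=\delta_0\otimes|u_0|+f_0+f_2,\qquad\omega_n=\delta_0\otimes E_n|u_0|+f_0+f_2 .$$

### 4.1. The choice of the length scales

Given functions $\rho_j>0$ and a point $z=(t,x)$, write
$$kZ_j(z)=(t-k\tau_j,t+k\tau_j)\times B(x,k\rho_j(z)),\qquad\mathfrak m_j(z)=\lambda_j\rho_j(z)^N .$$

**Lemma 4.1.** *For large $K$ there are functions $\rho_j$ on $\mathbb R^{1+N}$, with $\rho_0\equiv R_0$, having the following properties.*

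*(R1) $\rho_j\le R_j$ and $\rho_{j+1}\le\rho_j\le C\rho_{j+1}$. Each $\rho_j$ is $\frac1{10}$-Lipschitz in $x$, and changes by a factor at most $C$ when $t$ changes by at most $\tau_j$.*

*(R2) $(\omega+\omega_n)(kZ_j(z))\le C_k\varepsilon\,\mathfrak m_j(z)$.*

*(R3) The sums*
$$S_\vartheta=\sum_{i\ge j}\frac1{\tau_i}\iint_{3Z_j(z)}\lambda_i^{1+\vartheta}\rho_i^{1-\vartheta}$$
*satisfy $S_\theta\le C\mathfrak m_j(z)$ and $S_0\le C\rho_j(z)\mathfrak m_j(z)$.*

*Proof. Construction.* A *box of level $j$* is a set $I\times Q$ with $I=[k\tau_j,(k+1)\tau_j)$, $k\in\mathbb Z$, and $d_Q\le R_j$. It is *heavy* if $\omega(I\times Q)>\varepsilon\lambda_j|Q|$. Hölder's inequality and (F) give
$$\iint_{I\times E}f_2\le\lambda_jR_j^N\,V^{1-1/m}\|f_2\|_{L^r(I;L^m)}\qquad\text{if }|E|=VR_j^N.\tag{4.2}$$
Also, (4.1) gives $\mu(Q)\le\varepsilon_1d_Q^{N-\kappa}$. Hence no box with $d_Q>R_j/2$ is heavy.

Call the maximal heavy boxes of each level *stopping boxes*. For such a box $W$, let $j_W,t_W,Q_W,d_W$ be its level, initial time, cube and side. Put $D_W(t)=|t-t_W|+\tau_{j_W}$. Fix $M$ with $(\ell-1)M\ge1/\kappa$ and $(\ell-1)(M(1-\theta)-1)>2$, and define
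$$\rho_j^W=\Big(d_W-\frac{\operatorname{dist}(x,Q_W)}{10}\Big)_+\min\Big\{1,\frac{\tau_j}{D_W(t)}\Big\}^M,\qquad\rho_j=\max\Big\{R_0\Big(\frac{\tau_j}{\tau_0}\Big)^M,\ \sup_W\rho_j^W\Big\}.$$
Every function in the supremum satisfies the inequalities in (R1), and so does $\rho_j$.

*Proof of (R2).* Fix $j,z$, and abbreviate $Z=Z_j(z)$, $\rho=\rho_j(z)$, $\mathfrak m=\mathfrak m_j(z)$. A stopping box of level $j$ that meets $kZ$ has $d_W\le C_k\rho$, because $\rho_j^W(z)\le\rho$. Thus $kZ$ is covered by boundedly many boxes of level $j$ which have side comparable to $\rho$ and lie in no heavy box of that level. Each has $\omega$-measure at most $\varepsilon\lambda_j|Q|$.

If $0\in I$, the mean of $E_n|u_0|$ on such a cube $Q$ is also at most $\varepsilon\lambda_j$. Indeed, it is the mean of $|u_0|$ on $Q$ or on an ancestor, and ancestors of side greater than $R_j$ split into cubes of side in $(R_j/2,R_j]$. This proves (R2).

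*Proof of (R3).* Let $\vartheta\in\{0,\theta\}$. Call $W$ *near* if $j_W\ge j+N+1$ and there is $z'=(t',x')\in3Z$ with $D_W(t')<\tau_j$ and $\rho_j^W(z')>0$. For the other boxes, and for the first entry of the maximum, the value at level $i\ge j$ is at most $C(\tau_i/\tau_j)^M\rho$ on $3Z$. By the choice of $M$, their supremum contributes at most $C\mathfrak m\lambda_j^\vartheta\rho^{1-\vartheta}$ to $S_\vartheta$. This suffices, since $\lambda_j^\theta\rho^{1-\theta}\le1$.

Let $W$ be near. Its time interval meets at most two intervals of level $j$. One of these, together with the parent of $Q_W$, forms a heavy box of level $j$. Therefore $\rho_j(z')\ge3^{-M}d_W$, and so $W\subset CZ$. By (R2),
$$\sum_{W\text{ near},\ j_W=i}\lambda_id_W^N\le C\mathfrak m.\tag{4.3}$$
Direct integration bounds the contribution of $W$ to $S_\vartheta$ by
$$Cd_W^{N+1-\vartheta}\sum_i\lambda_i^{1+\vartheta}\min\{1,\tau_i/\tau_{j_W}\}^{M(1-\vartheta)-1}\le C\lambda_{j_W}^{1+\vartheta}d_W^{N+1-\vartheta}.$$
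By (4.3), $d_W\le C\rho\,2^{(j-j_W)/N}$. Using (4.3) again gives the bound for $S_0$.

For $S_\theta$, consider first the near boxes in which $\omega-f_2$ carries at least half of the mass. Let $\nu\le\mu$ be the projection on $\mathbb R^N$ of $(\omega-f_2)|_{CZ}$. For fixed $Q$ and $i$ there are at most $2\nu(Q)/(\varepsilon\lambda_i|Q|)$ such boxes, and none if this number is below $1$. We sum over $i$, and then use (4.1), Lemma A.1 and (R2). The contribution is at most
$$C\varepsilon^{-1-\theta}\sum_{d_Q\le R_0}e\big(Q,\nu(Q)/|Q|\big)\le C\varepsilon^{-1}\nu(\mathbb R^N)\le C\mathfrak m .$$

In the remaining near boxes $f_2$ carries half of the mass, so $\sigma>1$. Let $V_{i,I}R_i^N$ be the total volume of their cubes for a given level $i$ and interval $I$. By (4.2) and (4.3),
$$\sum_IV_{i,I}^{r/m}\le(2\|f_2\|/\varepsilon)^r\le1,\qquad\sum_IV_{i,I}\le y_i:=C\mathfrak m\lambda_i^{\sigma-1}.$$
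With $b=(1-\theta)/(2N)$, their contribution is at most
$$C\sum_i\lambda_i^{1-\sigma}\sum_IV_{i,I}^{1+2b}\le C\mathfrak m\,(2\|f_2\|/\varepsilon)^{mb}\sum_iy_i^{-1}\sum_IV_{i,I}^{1+b}.$$
The $i$-th term of the last sum is at most $y_i^b$. Separating the $V_{i,I}$ below and above $y_i^{-m/(2r)}$ shows that it is also at most $y_i^{-bm/(2r)}+y_i^{-1/2}$. Since $y_i$ is geometric, the sum is bounded in terms of $N,p,q,m,r$. For large $K$ the contribution is therefore at most $\mathfrak m$. ∎

We shall also use the following consequence of (R1). If $G\ge0$ and $\iint_{Z_i(z')}G\le\rho_i(z')^{N+1-\vartheta}$ for all $z'$, then
$$\iint_{2Z_j(z)}G\le\frac C{\tau_i}\iint_{3Z_j(z)}\rho_i^{1-\vartheta}\qquad(j\le i).\tag{4.4}$$
To see this, divide by $\rho_i(z')^N$, integrate over $z'\in3Z_j(z)$ and use Fubini's theorem. Each $z''\in2Z_j(z)$ lies in $Z_i(z')$ for all $z'\in cZ_i(z'')\subset3Z_j(z)$, and $\rho_i(z')\approx\rho_i(z'')$ for these $z'$.

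### 4.2. The a priori estimate

Replace $H$ by $H_n=T_n(H)$ and $u_0$ by $u_{0,n}=E_nu_0$. The resulting problem has bounded data. It has a bounded weak solution $u_n\in L^p(0,T;W_0^{1,p})\cap C([0,T];L^2)$; see [L] and [M, Appendix A]. This solution is nonnegative if $u_0,H\ge0$.

**Theorem 4.2.** *If $\varepsilon$ is small enough, then*
$$\lim_{k\to\infty}\sup_n\iint_{\{|u_n|>k\}}\big(|u_n|^{\max\{1,p-1\}}+|\nabla u_n|^q\big)=0.\tag{4.5}$$

*Proof.* Fix $n$ and put
$$v=|u_n|-(K+\varepsilon^{-1}\lambda_0^\ell)t,\qquad\psi_j(y)=\min\{(y/\lambda_j-1)_+,1\},\qquad\Psi_j(y)=\int_0^y\psi_j,\qquad v_j=\lambda_j\psi_j(v).$$
Let $\chi_0=\psi_0(v)$, and for $i\ge1$ let $\chi_i$ be the indicator of $\{v>\lambda_i\}$. For $\bar t\in[0,T]$, restrict all integrals to times below $\bar t$. Let $X=X(\bar t)$ be the least number such that, for all $j$ and $z=(t,x)$,
$$\int_{B(x,\rho_j(z))}\Psi_j(v(t))\le X\mathfrak m_j(z)\quad\text{if }0\le t\le\bar t,$$
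$$\iint_{Z_j(z)}\big(\lambda_j^{-1}|\nabla v_j|^p+\varepsilon^{-1}\lambda_0^\ell\psi_j(v)\big)\le X\mathfrak m_j(z).$$
Only finitely many $j$ matter, and each $\rho_j$ is bounded below. Hence $X$ is finite and continuous in $\bar t$.

*Step 1: the measure of the layers.* Let $\delta=X^{1/N}+\varepsilon^{1/p}$. We claim that, if $X\le c$,
$$\iint_{Z_i(z)}\chi_i\le C\delta^pX\lambda_i^{2-p}\rho_i(z)^{N+p}.\tag{4.6}$$
For $i=0,1$ this follows from $\chi_i\le\psi_0(v)$ and the definition of $X$.

Let $i\ge2$. By (R1) and the bound on $\Psi_{i-2}(v)$, the set $\{v_{i-1}>0\}$ occupies a fraction at most $CX\le1/2$ of each time slice $B$ of $Z_i(z)$. The Sobolev–Poincaré inequality in $W^{1,1}(B)$, applied to $v_{i-1}^p$, and Hölder's inequality give
$$\lambda_{i-1}^p\int_B\chi_i\le\int_Bv_{i-1}^p\le CX^{p/N}\rho_i(z)^p\int_B|\nabla v_{i-1}|^p .$$
Integration in time proves (4.6).

For $\vartheta\in\{0,\theta\}$, Hölder's inequality now yields
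$$\iint_{Z_i(z)}\chi_i|\nabla v_i|^{p-1+\vartheta}\le C\delta^{1-\vartheta}X\lambda_i^{1+\vartheta}\rho_i(z)^{N+1-\vartheta}.\tag{4.7}$$
The right side with $\vartheta=\theta$ also bounds $\iint_{Z_i(z)}\lambda_i^\ell\chi_i$, because
$$\lambda_i^{\ell+2-p}\rho_i^p=\lambda_i(\rho_i/R_i)^p\le\lambda_i^{1+\theta}\rho_i^{1-\theta}.$$

*Step 2: the energy inequality.* Let $\Phi$ be a cut-off between $Z_j(z)$ and $2Z_j(z)$. Test the equation with $\Phi\psi_j(v)\operatorname{sign}u_n$ up to a time $s\le\bar t$. Since $\tau_j^{-1}\Psi_j(v)\le\sum_{i\ge j}\lambda_i^\ell\chi_i$, we obtain
$$\int\Phi\Psi_j(v(s))+\int_0^s\!\!\int\Phi\Big(\frac\alpha{\lambda_j}|\nabla v_j|^p+\frac{\lambda_0^\ell}\varepsilon\psi_j(v)\Big)\le\omega_n(2Z_j(z))+C\sum_{i\ge j}\iint_{2Z_j(z)}\chi_i\Big(\lambda_i^\ell+|\nabla v_i|^q+\frac{|\nabla v_i|^{p-1}}{\rho_j(z)}\Big).$$
Apply (R2) to the first term on the right, and (4.7), (4.4) and (R3) to the sum. This gives
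$$X\le C_1\varepsilon+C\delta^{1-\theta}X\qquad\text{whenever }X\le c.$$
Moreover $X(0)\le C_1\varepsilon$ by (R2). Fix $\varepsilon$ so small that $X\le3C_1\varepsilon$ implies $X\le c$ and $C\delta^{1-\theta}\le1/2$, and hence $X\le2C_1\varepsilon$. By continuity, $X(T)\le2C_1\varepsilon$.

*Step 3: conclusion.* Cover $Q_T$ by finitely many sets $Z_0(z)$. By (4.7), (4.4) and (R3), the integrals $\iint_{Q_T}\chi_i(\lambda_i^\ell+|\nabla v_i|^q)$ are bounded by the terms of a convergent series independent of $n$. Since $\ell>\max\{1,p-1\}$, (4.5) follows. ∎

**The modifications in case (ii).** Take $u_{0,n}=T_n(u_0)$. Build the $\rho_j$ from $u_0^\star,f_0^\star,f_2^\star$, and put $g=f_0^\star+f_2^\star$, regarded as a function of $t$ and $|x|$. Subtract also the bounded function $\int_0^tg(s,R_0)\,ds$ from $v$.

Repeat the proof using only the points $z=(t,0)$. Integrate over $\Omega$ instead of over balls, but keep the normalization $\mathfrak m_j(z)$. Step 1 holds by the Sobolev inequality in $W^{1,1}_0(\Omega)$. In Step 2 the cut-off depends only on time, so the term with $|\nabla v_i|^{p-1}$ is absent and (A2) is not needed. Inequality (4.4) keeps its right side, since (R1) gives
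$$\rho_i(s,0)^{N+1-\theta}\le C\int_{B(0,3\rho_j(z))}\rho_i(s,x)^{1-\theta}dx\qquad(|s-t|<3\tau_j).$$

It remains to bound the data. By (R2) and monotonicity, $u_0^\star\le C\varepsilon\lambda_j\le\lambda_j$ outside $B(0,\rho_j(0,0))$. Hence $\int\Psi_j(|u_{0,n}|)\le C\varepsilon\mathfrak m_j(0,0)$. Next, with $\rho=\rho_j(z)$, at each time $s$ we have
$$\int_\Omega(f_0+f_2)\psi_j(v)\le\int_{B(0,\rho)}g+g(s,\rho)\int_\Omega\psi_j(v).$$
For $j=0$ the last term is cancelled by the new shift. For $j\ge1$ it is at most $C\int_{B(0,\rho)}g$, since $\int\psi_j(v)\le CX\rho^N$. So (R2) bounds the data by $C\varepsilon\mathfrak m_j(z)$, and (4.5) follows as before.

### 4.3. Convergence and the existence result

Theorem 1 follows from Theorem 4.2 and the next proposition. Its proof is a local version of the truncation method of [BM, P].

**Proposition 4.3.** *Assume (A1), (A2'), (A3), (H) and (4.5). Then a subsequence of $u_n$ converges to a solution of (1.1).*

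*Proof.* Write $a_n,H_n$ for the coefficients evaluated along $u_n$. Test with $T_k(u_n)$, and use (4.5) and $q<p$. This bounds $T_k(u_n)$ in $L^p(0,T;W^{1,p}_0)$ and $u_n$ in $L^\infty(0,T;L^1)$. By (4.5), the sequences $u_n,a_n,H_n$ are then equi-integrable. Apply [S, Corollary 4] to smooth truncations of $u_n$. Along a subsequence, $u_n\to u$ a.e. and in $L^1$, while $a_n\rightharpoonup\bar a$ and $H_n\rightharpoonup\bar H$ in $L^1$.

For $t_0>0$, testing with $\min\{t/t_0,1\}(T_{i+1}-T_i)(u_n)$ gives
$$\sup_{t\ge t_0}\int(|u_n(t)|-i-1)_++\iint_{\{t>t_0,\ i<|u_n|<i+1\}}a_n\cdot\nabla u_n\le2\iint_{\{|u_n|>i\}}\Big(|H_n|+\frac{|u_n|}{t_0}\Big).\tag{4.8}$$
The right side tends to zero as $i\to\infty$, uniformly in $n$. Let $S_i$ be a smooth increasing truncation, equal to the identity on $[-i,i]$, with $S_i'=0$ outside $[-i-1,i+1]$ and $|S_i''|\le2$. Then
$$S_i(u)_t-\operatorname{div}(S_i'(u)\bar a)=S_i'(u)\bar H+\nu_i,$$
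where $S_i'(u)\bar a\in L^{p'}$. By (4.8), the measures $\nu_i$ tend to zero in total variation on compact subsets of $Q_T$.

Let $0\le\varphi\in C_c^\infty(Q_T)$. Mollify this equation in $(t,x)$ and multiply by $\varphi T_k(w)$, where $w$ is the mollification of $S_i(u)$. Remove the mollification and let $i\to\infty$. With $\Theta_k(y)=\int_0^yT_k$, we get
$$\iint\varphi\,\bar a\cdot\nabla T_k(u)=\iint\big(\Theta_k(u)\varphi_t-T_k(u)\bar a\cdot\nabla\varphi+\bar HT_k(u)\varphi\big)=\lim_n\iint\varphi\,a_n\cdot\nabla T_k(u_n).\tag{4.9}$$
The second equality uses the same identity for $u_n$. It follows that
$$\iint\varphi\,\big(a(\cdot,T_ku_n,\nabla T_ku_n)-a(\cdot,T_ku_n,\nabla T_ku)\big)\cdot\nabla(T_ku_n-T_ku)\to0 .$$
By the Leray–Lions argument [L], $\nabla u_n\to\nabla u$ a.e. along a subsequence. Vitali's theorem gives $a_n\to a$ and $H_n\to H$ in $L^1(Q_T)$, and hence the weak formulation. By (4.9) and Scheffé's lemma, $a_n\cdot\nabla T_k(u_n)$ converges in $L^1_{\rm loc}$, which gives (3.1).

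Finally, $S_i(u)\in C([0,T];L^1)$ by the trace theorem of [P]. Together with (4.8), this gives $u\in C((0,T];L^1)$. ∎

If $u_0\in L^1$, both $u_{0,n}$ and $H_n$ converge strongly in $L^1$. The $L^1$ stability theory, used as in [M, Section 6], then shows that $u$ is also a renormalized solution in the sense of that paper.

## 5. On the necessity of the condition

Let $u$ be as in Theorem 2. The argument is local, so we may replace $u$ by $u+1$, whose initial trace is $\mu=u_0+dx$. We have $u_t-\operatorname{div}a\ge|\nabla u|^q$. By (3.1), every truncation of $u$ satisfies the corresponding inequality. The chain rules below are justified by mollifying this inequality.

We use two standard facts on nonnegative supersolutions under (A1) and (A2). They hold for all $p>1$; see [DGV, Chapters 3 and 4].

- *De Giorgi's lemma.* Suppose $\{u\le\lambda\}$ fills a fraction at most $c$ of a cylinder $(t-\lambda^{2-p}(2d)^p,t)\times B_{2d}\Subset Q_T$. Then $u\ge\lambda/2$ on $(t-\lambda^{2-p}d^p,t)\times B_d$.
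- *Expansion of positivity.* Suppose $u(s)\ge\lambda$ on half of $Q$, and $(s,s+C\lambda^{2-p}d_Q^p]\times CQ\subset Q_T$. Then $u\ge c\lambda$ on $2Q$ at some time of that interval.

Define
$$U_Q(t)=\sup\big\{\lambda:\ |\{u(s)\ge\lambda\}\cap Q|\ge|Q|/2\text{ for some }0<s\le t\big\},$$
$$\mathcal M(D,t)=\sup_{0<s\le t}\int_Du(s)+\int_0^t\!\!\int_D|\nabla u|^q .$$
If $3Q\subset\Omega$, then $\mu(Q)\le\mathcal M(3Q,t)$ for every $t>0$.

### 5.1. The spreading of large bumps

Fix $L\ge64$ with $L^\kappa\ge64$.

**Lemma 5.1.** *There are $M_0,t_1>0$ with the following property. Suppose that $u(s)\ge\lambda$ on a ball $B_d$, where $\lambda d^\kappa\ge M_0$. Put $\tau=t_1d^q\lambda^{1-q}$, and assume $(s,s+\tau)\times B_{20Ld}\Subset Q_T$. Then $u\ge\lambda/8$ on $[s+3\tau/4,s+\tau]\times B_{Ld}$.*

*Proof.* Rescale to $s=0$ and $\lambda=d=1$, with time unit $d^q\lambda^{1-q}$ and the ball centred at $0$. The inequality becomes
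$$u_t-g^{-1}\operatorname{div}a\ge|\nabla u|^q,\qquad g=(\lambda d^\kappa)^\theta\ge M_0^\theta.$$
Choose $C_0$ with $\Lambda|\xi|^{p-1}\le\frac\alpha2|\xi|^p+C_0$. Then choose $\epsilon>0$ so small that, with $\beta=(C_0+1)\epsilon$,
$$|\xi|^q+\tfrac{\alpha\epsilon}2|\xi|^p\ge64L\beta|\xi|-\epsilon\qquad\text{for all }\xi.$$
This is possible because $p>1$: after division by $\epsilon$, the term $|\xi|^q/\epsilon$ is needed only on a fixed compact set not containing $0$. Put $t_1=1/(4\beta)$, $n=\epsilon g$, and
$$R=1+64L\beta t,\qquad w=1-\frac{|x|}R-\beta t,\qquad V=\frac{R'x}R,\qquad G(y)=e^{ny_+}-1-ny_+ .$$
Then $w_t+V\cdot\nabla w=-\beta$, and $|V|\le R'$ where $w>u$. Also $G''=nG'+n^2$ on $(0,\infty)$. Testing with $G'(w-u)$ gives
$$\frac d{dt}\int G(w-u)\le\int G'(w-u)\Big(w_t-|\nabla u|^q-\frac{\alpha\epsilon}2|\nabla u|^p+C_0\epsilon\Big)+CnR^N .$$
The bracket is at most $w_t+\beta-R'|\nabla u|\le-V\cdot\nabla(w-u)$. Integrating by parts, we find
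$$\frac d{dt}\Big(R^{-N}\int G(w-u)\Big)\le Cn.$$
The integral vanishes at $t=0$, so it is at most $Cn$ on $[0,t_1]$.

For $t\in[t_1/2,t_1]$ we have $w\ge1/2$ on $B_{2L}$. Hence, for large $g$,
$$|\{u(t)\le1/4\}\cap B_{2L}|\le Cne^{-n/4}.$$
Apply De Giorgi's lemma on cylinders of radius $cg^{-1/p}$, whose length in the present time unit is less than $t_1/4$. The relevant fraction is at most $Cg^{N/p}ne^{-n/4}$, which is small when $M_0$ is large. ∎

Call $Q$ *subcritical* if $U_Q(T/2)\le M_1d_Q^{-\kappa}$. Here $M_1=M_0/c$, where $c$ is the constant in the expansion of positivity. Let $\Sigma$ be the set of $x\in\Omega$ for which there are non-subcritical cubes with $d_Q+\operatorname{dist}(x,Q)$ arbitrarily small. It is relatively closed.

**Lemma 5.2.** *If $q\ge N/(N+1)$, then $\Sigma=\emptyset$. Otherwise $\mathcal H^{N-q/(1-q)}(\Sigma)=0$.*

*Proof.* Let $x\in\Sigma$. By expansion of positivity, there are arbitrarily small balls $B_d$, arbitrarily close to $x$, on which $u\ge M_0d^{-\kappa}$ at a time at most $T/2+o(1)$. Lemma 5.1 transfers this property from $d$ to $Ld$ in a time $Cd^{(2q-p)/\theta}$. Iterating, we find arbitrarily small balls $B_{d_0}\ni x$ on which $u\ge\lambda_0=M_0d_0^{-\kappa}$ at some time before $2T/3$.

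Now iterate Lemma 5.1 with $d_k=L^kd_0$ and $\lambda_k=8^{-k}\lambda_0$. The durations $\tau_k=t_1d_k^q\lambda_k^{1-q}$ at least double at each step, since $q>1/2$. Stop at the first $k$ for which
$$\tau_k>T/6\qquad\text{or}\qquad40Ld_k>\min\{1,\operatorname{dist}(x,\partial\Omega)\}.$$
Then $u\ge\lambda_k$ on $B_{d_k}$ during a time $\tau_{k-1}/4$.

Since $8^k\le L^{k\kappa/2}\le d_0^{-\kappa/2}$, we have $\lambda_k\to\infty$ as $d_0\to0$. The bound in $L^\infty(0,T;L^1)$ then forces $d_k\to0$. So the iteration stopped because $\tau_k>T/6$. This requires $q<1$ and $\lambda_k\ge c_Td_k^{-q/(1-q)}$. Consequently
$$\limsup_{d\to0}d^{\frac q{1-q}-N}\int_{B(x,d)}\int_0^Tu>0 .$$
As $u$ is integrable, this is impossible when $q/(1-q)\ge N$. Otherwise it holds only on an $\mathcal H^{N-q/(1-q)}$-null set [EG, Section 2.4.3]. ∎

### 5.2. Two estimates of the mass

The first estimate shows that bumps create the mass predicted in Section 2.

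**Lemma 5.3.** *Suppose $5P\Subset\Omega$, $t\le T/2$, and all $Q\subset P$ are subcritical. Then*
$$\sum_{Q\subset P}e(Q,U_Q(t))\le C\mathcal M(3P,t).$$

*Proof.* Write $U_Q=U_Q(t)$ and $\epsilon=(1-\theta)/4$. Call $Q$ *principal* if $U_Qd_Q^\epsilon\ge U_{Q'}d_{Q'}^\epsilon$ whenever $Q\subset Q'\subset P$. Every $Q$ lies in a principal $Q'$ with $U_Q\le U_{Q'}(d_{Q'}/d_Q)^\epsilon$. Since $\epsilon(1+\theta)<1-\theta$, it suffices to sum over principal cubes. We may also omit a fixed number $n$ of top generations, because subcriticality gives $e(Q,U_Q)\le CU_Q|Q|\le C\mathcal M(3P,t)$.

For a remaining principal cube, let $\lambda$ be the power of two in $[U_Q/2,U_Q)$. Choose $s\le t$ such that $u(s)\ge\lambda$ on half of $Q$. For a cut-off $\zeta(x)$, testing with $\zeta^p(\lambda-u)_+$ gives
$$\frac d{dt}\int\zeta^p\big(\lambda^2-(\lambda-u)_+^2\big)\ge\alpha\int\zeta^p|\nabla T_\lambda u|^p-C\lambda^p\int|\nabla\zeta|^p.\tag{5.1}$$
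Take $\zeta$ between $Q$ and $3Q$, and let $J=[s,s+c\lambda^{2-p}d_Q^p]$. At all times in $J\cap(0,t]$ we get $\int_{3Q}T_\lambda u\ge\lambda|Q|/8$. Hence, at these times,
$$|\{u\ge2c_1\lambda\}\cap3Q|\ge|Q|/16,$$
where $c_1=c_1(N)$ is a small power of two.

Fix $n$ with $2^{1-\epsilon n}\le c_1$. The $n$-th ancestor $\hat Q$ then satisfies $U_{\hat Q}\le c_1\lambda$. Put $w_\lambda=\min\{(u-c_1\lambda)_+,c_1\lambda\}$. We claim that
$$e(Q,\lambda)\le C\int_{3\hat Q}\Big(w_\lambda(t)+\int_0^t|\nabla w_\lambda|^q\Big).\tag{5.2}$$
If $t\in J$, the first term is at least $c\lambda|Q|$, and subcriticality gives the claim. Otherwise $J\subset(0,t)$. On $J\times3\hat Q$, the function $d_Q|\nabla w_\lambda|/\lambda$ has mean at least $c$, by Poincaré's inequality. Its $p$-th power has mean at most $C$, by (5.1) with a cut-off between $3\hat Q$ and $5\hat Q$. It therefore exceeds a fixed positive constant on a fixed fraction of $J\times3\hat Q$. This proves (5.2).

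For each $\lambda$, select greedily, in order of decreasing size, a subfamily with disjoint sets $3\hat Q$. Any other cube with the same $\lambda$ lies in $9\hat Q$ for a selected $Q$, and is no larger than $Q$. The sum of $e(\cdot,\lambda)$ over all such dyadic cubes is at most $Ce(Q,\lambda)$, since $\theta<1$. Now sum (5.2) over the selected cubes and over $\lambda$. The $w_\lambda$ are disjoint layers of $u$, so the lemma follows. ∎

The second estimate shows that a large mass produces bumps. Since $q>p/2$, we can fix $b$ with
$$\max\{0,(2-p)/p\}<b<1/\kappa,\qquad\text{and}\quad b\le1/(N+2)\ \text{ if }p\ge2 .$$
Fix also $\epsilon_0\in(0,1)$ with $b(1-\theta+\epsilon_0)<\theta$.

**Lemma 5.4.** *Let $5Q\Subset\Omega$, $k>0$ and $t=k^{2-p}d_Q^p\le T/4$. Let $Q'$ range over the dyadic cubes in $5Q$ with $d_{Q'}\le d_Q$. Then*
$$\mathcal M(3Q,t)\le C_2k|Q|$$
*in each of the following cases:*

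*(a) all $Q'$ are subcritical and $k\ge M_1d_Q^{-\kappa}$;*

*(b) $\sum_{Q'}(d_{Q'}/d_Q)^{\epsilon_0}e(Q',U_{Q'}(2t))\le e(Q,k)$.*

*Proof.* Rescale to $k=d_Q=t=1$. This puts the same factor in front of $|\nabla u|^q$ in the inequality and in $\mathcal M$. For $y\in[1,2]$ set
$$D_y=(0,y)\times(1+2y)Q,\qquad Y(y)=\iint_{D_y}\big(u+|\nabla u|^{p-1}\big)<\infty .$$
Testing with a cut-off $\Phi$, which need not vanish at the initial time, gives $\mathcal M(3Q,1)\le CY(3/2)$. For $1\le y<y+h\le2$, testing with $\Phi(\lambda-u)_+$ gives
$$\iint_{D_{y+h/2}}|\nabla T_\lambda u|^p\le C\lambda W,\qquad W=Y(y+h)/h.\tag{5.3}$$

Let $\lambda\ge1$ be a power of two, and let $\rho$ be the power of two in $[\lambda^{-b},2\lambda^{-b})$. Let $O_\lambda$ be the union of the cubes $Q'$ of side $\rho$ with $U_{Q'}(2)>\lambda$. In case (a) this set is empty, since $\rho^{-\kappa}\le\lambda$. In case (b),
$$\lambda^{1+\theta}\rho^{1-\theta+\epsilon_0}|O_\lambda|<1 .$$
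For $p\ge2$ this gives $|O_\lambda|<\rho^N$, so $O_\lambda$ is again empty. Thus in all cases $|O_\lambda|\le\lambda^{-\max\{1,p-1\}-c}$.

On every other cube of side $\rho$, we have $u\le\lambda$ on half of the cube at each time. If $\rho\le h/2$, Poincaré's inequality and (5.3) give
$$|\{u>2\lambda\}\cap D_y|\le2|O_\lambda|+C\lambda^{1-p-bp}W.\tag{5.4}$$
Let $\epsilon\in(0,b)$ be small, and let $\lambda_*\ge(4/h)^{1/b}$ be a power of two. On each layer $\{2\lambda<u\le4\lambda\}$ with $\lambda\ge\lambda_*$, use
$$u+|\nabla u|^{p-1}\le4\lambda+\lambda^{(1+\epsilon)(p-1)}+\lambda^{-1-\epsilon}|\nabla u|^p .$$
By (5.3), (5.4) and $bp>2-p$, the layer contributes at most $C\lambda^{-\epsilon}(W+1)$ to $Y(y)$. The same pointwise inequality with $\lambda=\lambda_*$ handles $\{u\le2\lambda_*\}$. Therefore
$$Y(y)\le C\lambda_*^{-\epsilon}W+C\lambda_*^{2p}.$$
Taking $\lambda_*\approx(C/h)^{1/\epsilon}$, we obtain $Y(y)\le\frac12Y(y+h)+Ch^{-2p/\epsilon}$. The standard iteration lemma [G, Lemma 6.1] gives $Y(3/2)\le C$. ∎

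### 5.3. Proof of Theorem 2

Let $F\subset\Omega\setminus\Sigma$ be compact, and let $P_0$ be a cube meeting $F$. If $d_{P_0}$ is small enough, uniformly in $P_0$, then $5P_0\Subset\Omega$ and all dyadic cubes in $5P_0$ are subcritical. We work in the finite tree formed by the first $n$ generations of subcubes of $P_0$.

*The recursion.* Let $\eta>0$ be small. Starting from the leaves, define
$$m_P=\mu(P)+\eta\sum_{Q\subsetneq P,\ Q\text{ good}}e_Q,$$
$$k_P=\frac{m_P}{5C_2|P|},\qquad g_P=(k_Pd_P^\kappa)^\theta,\qquad e_P=g_Pm_P,\qquad t_P=k_P^{2-p}d_P^p .$$
For $Q\subsetneq P$, write $Q\prec P$ if $k_P\le k_Q\le k_P(d_P/d_Q)^{1/b}$. By the choice of $b$, this implies $t_Q\le(d_Q/d_P)^ct_P$. Declare $P$ *good* if
$$\mu(P)+\eta\sum_{Q\prec P,\ Q\text{ good}}e_Q\ge m_P/2 .$$
In particular, leaves are good. We prove by induction that
$$g_P\le M_1^\theta\ \text{ for all }P,\qquad m_P\le4\mathcal M(3P,t_P)\ \text{ for good }P.\tag{5.5}$$

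Since $\mu\ge dx$, the numbers $k_P$ are bounded below. So any bound $g_P\le C$ implies $t_P\le T/4$, provided $P_0$ is small. For a leaf, (5.5) follows from $\mu(P)\le\mathcal M(3P,t)$ and Lemma 5.4(a) with $k=M_1d_P^{-\kappa}$.

Suppose (5.5) holds below $P$, and let $\eta M_1^\theta\le1$. Then $m_P$ is at most twice the sum of $m_Q$ over the children of $P$. Hence $g_P\le C$ and $t_P\le T/4$.

*The case of a good cube.* We claim that
$$\sum_{Q\prec P,\ Q\text{ good}}e_Q\le C\mathcal M(3P,t_P).\tag{5.6}$$
Each single term obeys this bound, by (5.5) and $t_Q\le t_P$. We may therefore omit a fixed number of generations and assume $2t_Q\le t_P$ and $d_Q\le d_P/4$.

For these cubes $\mathcal M(3Q,t_Q)>C_2k_Q|Q|$, so condition (b) of Lemma 5.4 fails. Thus
$$e_Q\le C\sum_{Q'\subset5Q,\ d_{Q'}\le d_Q}(d_{Q'}/d_Q)^{\epsilon_0}\,e(Q',U_{Q'}(t_P)).$$
When we sum over $Q$, each $Q'$ receives a bounded total weight. All $Q'$ lie in $2P$, which consists of $4^N$ dyadic cubes $P'$ of side $d_P/2$, each with $3P'\subset3P$. Lemma 5.3 on these cubes proves (5.6).

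For small $\eta$, it follows that $m_P\le4\mathcal M(3P,t_P)$. Hence condition (a) of Lemma 5.4 fails for $(P,k_P)$, which means that $g_P<M_1^\theta$.

*The case of a cube that is not good.* The numbers $m_Q$ are superadditive, so
$$\sum_{Q\subsetneq P,\ k_Q<k_P}e_Q\le g_P\sum_{Q\subsetneq P}(d_Q/d_P)^{1-\theta}m_Q\le Cm_P .$$
For small $\eta$ we deduce $m_P\le4\eta\sum e_Q$, where the sum is over the good $Q\subsetneq P$ with $k_Q>k_P(d_P/d_Q)^{1/b}$. In particular such cubes exist. For each of them $g_P\le(d_Q/d_P)^{\epsilon_2}g_Q$, where $\epsilon_2=\theta(1/b-\kappa)>0$. This completes the induction, and it also gives
$$e_P\le C\sum_{Q\subsetneq P,\ Q\text{ good}}(d_Q/d_P)^{\epsilon_2}e_Q.\tag{5.7}$$

*Conclusion.* By (5.5), (5.7) and the definition of $m_P$, every cube of the tree satisfies
$$\sum_{Q\subset P}e(Q,m_Q/|Q|)\le Ce_P+C\sum_{Q\subsetneq P,\ Q\text{ good}}e_Q\le Cm_P .$$
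Apply Lemma A.1 to $\nu=u_0|_F$ and let $n\to\infty$. We obtain $\mathcal E_{P_0}(\nu)\le C_*\nu(P_0)$. Together with Lemma 5.2, this proves Theorem 2. ∎

### 5.4. Examples

*Proof of Theorem 3.* Let $\beta=q/(1-q)$. Since $p/2<q<N/(N+1)$, we have $\kappa<q/\theta<\beta<N$. Cubes containing $0$ satisfy $u_0(Q)\ge cd_Q^{N-\beta}$, so $[u_0|_B]=\infty$.

For $w=Ke^t|x|^{-\beta}$ we compute
$$|\nabla w|^q=C(Ke^t)^q|x|^{-\beta},\qquad|\Delta_pw|\le C(Ke^t)^{p-1}|x|^{-(p-q)/(1-q)}.$$
Here $p-1<q<1$ and $p-q<q$. For large $K$ we therefore have $w(0)\ge u_0$ and $w_t-\Delta_pw\ge|\nabla w|^q+1$ in $\Omega\setminus\{0\}$.

Let $v$ be a bounded weak subsolution with zero boundary values and $v(0)\le u_0$. On $\{v>w\}$ the gradient $\zeta=\nabla w$ is bounded. For large $k$ and all $\xi$ we have there
$$|\xi|^q-|\zeta|^q-1\le k(|\xi|^{p-2}\xi-|\zeta|^{p-2}\zeta)\cdot(\xi-\zeta).$$
Testing with $e^{k(v-w)_+}-1$ gives $v\le w$. The same argument gives $v\le\sup v(0)_++t$.

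Apply these bounds to the approximations used in Theorem 1(ii) for the datum $T_n(u_0)$. We obtain bounded solutions $0\le u_n\le w$ of the untruncated equation. Test their equation with the power $q/\theta$ of a cut-off between $B_d$ and $B_{2d}$. Young's inequality gives
$$\int_0^T\!\!\int_{B_d}|\nabla u_n|^q\le C(K,T)\,(d^{N-\beta}+d^{N-q/\theta}).$$
The sets $\{u_n>k\}$ shrink to $\{x=0\}$ uniformly in $n$, so (4.5) holds. The proof of Proposition 4.3, with $H_n=H$, gives the solution. ∎

*Proof of Corollary 4.* For existence, combine Theorem 1(ii), Proposition 2.1 and the inequalities (A.3) below.

In (a), let $\delta$ exceed $\limsup_k k|\{|u_0|>k\}|^{1/\sigma}$. Then $\int_Fu_0^\star\le K|F|+C\delta|F|^{1-1/\sigma}$ for some $K$. Hence $[u_0^\star]\le C\delta$.

In (b) we have $\theta=1/(N+1)$, and $\mu\in L(\log L)^{N+1}$ by Jensen's inequality. For small $|F|$,
$$\mu(F)\le|F|^{1/2}+C\Big(\log\frac1{|F|}\Big)^{-N-1}\int_{\{\mu>|F|^{-1/2}\}}\mu\log^{N+1}\mu .$$
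Hence $[\mu]=0$.

For nonexistence in (a), take $u_0=\sum_k2^{-k}|x-x_k|^{-\beta}$, where $\kappa<\beta<N/\eta$ and $\{x_k\}$ is dense in $\Omega$. Then $u_0\in L^\eta$, and $[u_0|_B]=\infty$ for every ball $B\subset\Omega$. Since $\Sigma$ is closed and Lebesgue null, Theorem 2 excludes a solution.

In (b) we have $q>N/(N+1)$, so $\Sigma=\emptyset$. Take $\eta+1<\beta<N+2$, and let $u_0=|x-x_0|^{-N}\big|\log|x-x_0|\big|^{-\beta}$ near $x_0\in\Omega$ and $u_0=0$ elsewhere. Then $u_0\in L(\log L)^\eta$. The cube $Q_n\ni x_0$ of side $2^{-n}$ has mass comparable to $n^{1-\beta}$. Summing over $Q_n,\dots,Q_{2n}$ gives
$$\mathcal E_{Q_n}(u_0)/u_0(Q_n)\ge c_\beta\,n^{1-(\beta-1)/(N+1)}\to\infty,$$
and Theorem 2 again excludes a solution. ∎

## Appendix. Some facts from potential theory

The first lemma is a form of the dyadic Carleson embedding.

**Lemma A.1.** *On a tree of dyadic cubes, let $m_Q\ge0$ satisfy $\sum_{Q\subset P}e(Q,m_Q/|Q|)\le Am_P$ for all $P$. If $\nu$ is a measure with $0\le\nu(Q)\le m_Q$, then*
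$$\sum_{Q\subset P}e(Q,\nu(Q)/|Q|)\le\frac{1+\theta}\theta A\,\nu(P).$$

*Proof.* For $0<y<1$, apply the hypothesis to the maximal cubes $Q\subset P$ with $\nu(Q)>ym_Q$. This gives
$$\sum_{Q\subset P,\ \nu(Q)>ym_Q}e(Q,m_Q/|Q|)\le A\nu(P)/y.$$
Multiply by $(1+\theta)y^\theta$ and integrate over $(0,1)$. ∎

*Proof of Proposition 2.1.* We have $e(Q,\mu(Q)/|Q|)=\mu(Q)^{1+\theta}d_Q^{(\kappa-N)\theta}$. If $\kappa>N$, then $\mathcal E_P(\mu)\le C\mu(P)^{1+\theta}d_P^{(\kappa-N)\theta}$, so $[\mu]=0$.

Let $\kappa\le N$, and put $\mathcal E(\nu)=\sum_{d_P=1}\mathcal E_P(\nu)$. Wolff's inequality [HW] states that $\mathcal E(\nu)\approx\int(G*\nu)^{1+\theta}$, where $G$ is the Bessel kernel defining $\operatorname{Cap}$. The dual definition of capacity and [AH, Theorem 7.2.1] then give, for compact sets $F$,
$$\nu(F)^{1+\theta}\le C\operatorname{Cap}(F)^\theta\,\mathcal E(\nu|_F),\tag{A.1}$$
$$\mathcal E(\nu)\le C\nu(\mathbb R^N)\sup_F\big(\nu(F)/\operatorname{Cap}(F)\big)^\theta.\tag{A.2}$$
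Taking $\nu=\mu|_P$ in (A.2) gives the upper bound for $[\mu]$.

Conversely, let $[\mu]<\delta<\infty$. Then $\mu$ has no atoms. Use Lemma A.1 on the cubes below a small fixed scale $R$, and the trivial bound on the others. This gives
$$\mathcal E(\mu|_F)\le C\delta^\theta\mu(F)+C_R\,\mu(F)^{1+\theta}.$$
Now apply (A.1), noting that $\mu(F)\to0$ uniformly as $\operatorname{diam}F\to0$. ∎

Finally, for Lebesgue measure on $F$ we have $\mathcal E(\chi_F)\le|F|\sum_{d=2^{-n}}(\min\{|F|,d^N\}d^{\kappa-N})^\theta$. For $|F|\le1/2$, (A.1) therefore yields the classical inequalities
$$\operatorname{Cap}(F)\ge c|F|^{1-1/\sigma}\ \ (\sigma>1),\qquad\operatorname{Cap}(F)\ge c\Big(\log\frac1{|F|}\Big)^{-N-1}\ \ (\sigma=1).\tag{A.3}$$

## References

[AH] D. R. Adams, L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.

[An] D. Andreucci, Degenerate parabolic equations with initial data measures, *Trans. Amer. Math. Soc.* 349 (1997), 3911–3923.

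[BP] P. Baras, M. Pierre, Critère d'existence de solutions positives pour des équations semi-linéaires non monotones, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 2 (1985).

[BSW] M. Ben-Artzi, Ph. Souplet, F. B. Weissler, The local theory for viscous Hamilton–Jacobi equations in Lebesgue spaces, *J. Math. Pures Appl.* 81 (2002).

[BM] D. Blanchard, F. Murat, Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness, *Proc. Roy. Soc. Edinburgh A* 127 (1997).

[DMS] A. Dall'Aglio, M. Magliocca, S. Segura de León, Quasi-linear parabolic equations having a superlinear gradient term which depends on the solution, arXiv:2507.09978.

[DGV] E. DiBenedetto, U. Gianazza, V. Vespri, *Harnack's Inequality for Degenerate and Singular Parabolic Equations*, Springer, 2012.

[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

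[G] E. Giusti, *Direct Methods in the Calculus of Variations*, World Scientific, 2003.

[GMP] N. Grenon, F. Murat, A. Porretta, A priori estimates and existence for elliptic equations with gradient dependent terms, *Ann. Sc. Norm. Super. Pisa* 13 (2014).

[HMV] K. Hansson, V. G. Maz'ya, I. E. Verbitsky, Criteria of solvability for multidimensional Riccati equations, *Ark. Mat.* 37 (1999).

[HW] L. I. Hedberg, T. H. Wolff, Thin sets in nonlinear potential theory, *Ann. Inst. Fourier* 33 (1983).

[IKO] K. Ishige, T. Kawakami, S. Okabe, Existence of solutions to nonlinear parabolic equations via majorant integral kernel, arXiv:2101.06581.

[L] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.

[M] M. Magliocca, Existence results for a Cauchy–Dirichlet parabolic problem with a repulsive gradient term, *Nonlinear Anal.* 166 (2018), 102–143. Numbering follows arXiv:1703.00834.

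[N1] Q.-H. Nguyen, Potential estimates and quasilinear parabolic equations with measure data, arXiv:1405.2587.

[N2] Q.-H. Nguyen, Global estimates for quasilinear parabolic equations on Reifenberg flat domains and its applications to Riccati type parabolic equations with distributional data, arXiv:1511.06218.

[P] A. Porretta, Existence results for nonlinear parabolic equations via strong convergence of truncations, *Ann. Mat. Pura Appl.* 177 (1999).

[S] J. Simon, Compact sets in the space $L^p(0,T;B)$, *Ann. Mat. Pura Appl.* 146 (1987).
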